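\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\cd}{\circledast}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\epsilon}
\newcommand{\tp}{\tilde p}
\newcommand{\td}{\tilde\partial}
\newcommand{\nn}{\mathfrak n_-}

\begin{document}

\title[Whittaker vectors and Jack superpolynomials]{Jack superpolynomials and the Whittaker vectors of the $\mathcal N=1$ superconformal algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Product formulas are obtained for the expansion of the Whittaker vectors of the Neveu--Schwarz and Ramond algebras in Jack superpolynomials, for generic central charge and conformal weight. In the Neveu--Schwarz sector, this proves the factorization conjectured by Desrosiers, Lapointe and Mathieu. The main tools are two Clifford algebras, attached to the addable and to the removable corners of a diagram. We then determine the norm of the Neveu--Schwarz Whittaker vector. In that sector, this proves the formula of Belavin and Zamolodchikov for the norms of the logarithmic primary states, and gives a direct proof of the supersymmetric AGT relation for the pure $SU(2)$ theory.
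\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1995, Mimachi and Yamada \cite{MY} found that the singular vectors of the Virasoro algebra become Jack polynomials in the free field representation. The AGT correspondence \cite{AGT,Gai} later drew attention to the Whittaker vector of that algebra, and Yanagida \cite{Y1} proved that its Jack coefficients are products of linear factors and their inverses.

The Jack superpolynomials were constructed by Desrosiers, Lapointe and Mathieu \cite{DLM03,DLM07}, who established their evaluation and norm formulas in \cite{DLMeva} (for the norm, see also \cite{LLN}). In \cite{DLM12}, the same authors argued that these polynomials should do for superconformal field theory what the Jack polynomials do for the Virasoro algebra. In particular, they conjectured a factorized expansion for the Whittaker vector, and they recast the supersymmetric AGT conjecture as a statement on its norm. In this article we obtain both the expansion and, in the Neveu--Schwarz sector, the norm. We begin with the notation needed to state the results.

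\subsection{Superpartitions}

We use the conventions of \cite{Mac} for a partition $\la$, its conjugate $\la'$, and the arm- and leg-lengths $a_\la(i,j)=\la_i-j$ and $l_\la(i,j)=\la'_j-i$. A \emph{superpartition} is a pair of partitions $\La=(\La^\cd,\La^*)$ such that $\La^*\subseteq\La^\cd$ and no two cells of $\La^\cd/\La^*$ share a row or a column. The cells of $\La^*$ are the \emph{squares} of $\La$, and those of $\La^\cd/\La^*$ are its \emph{circles}. The number $m$ of circles is the fermionic degree. The circles can be viewed either as an arbitrary set of addable cells of $\La^*$, or as an arbitrary set of removable cells of $\La^\cd$. Both descriptions will be used.

The algebra $\mathscr R$ of symmetric superfunctions is freely generated by the commuting power sums $p_n=\sum_ix_i^n$ ($n\ge1$) and the anticommuting power sums $\tp_n=\sum_i\theta_ix_i^n$ ($n\geq0$). Let $\partial_n$ and $\td_n$ be the corresponding left derivatives. We equip $\mathscr R$ with the symmetric bilinear form such that $\langle1,1\rangle=1$ and such that the adjoints of $p_n$ and $\tp_n$ are $\alpha n\partial_n$ and $\alpha\td_n$. The Jack superpolynomials $J_\La$, in the integral normalization of \cite{DLMeva}, are an orthogonal basis, with
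\begin{equation}\label{norm}
\|J_\La\|^2=\alpha^m\prod_{s\in\mathcal B\La}h^\uparrow_\La(s)\,h^\downarrow_\La(s)
\end{equation}
by \cite[Theorem 35]{DLMeva}. Here
\[
h^\uparrow_\La=l_{\La^\cd}+\alpha(a_{\La^*}+1),\qquad h^\downarrow_\La=l_{\La^*}+1+\alpha\,a_{\La^\cd},
\]
and $\mathcal B\La$ consists of all squares except those lying in the row of one circle and in the column of another.

\subsection{Whittaker vectors}

The $\mathcal N=1$ superconformal algebras are defined by
\begin{gather*}
[L_n,L_{n'}]=(n-n')L_{n+n'}+\tfrac c{12}(n^3-n)\delta_{n,-n'},\qquad [L_n,G_k]=(\tfrac n2-k)G_{n+k},\\
\{G_k,G_l\}=2L_{k+l}+\tfrac c3(k^2-\tfrac14)\delta_{k,-l},
\end{gather*}
where $k,l\in\mathbb Z+\frac12$ in the Neveu--Schwarz (NS) sector and $k,l\in\mathbb Z$ in the Ramond (R) sector. Let $\nn$ be the span of the negative modes. The Verma module $M(h)$ is free over $U(\nn)$ on an even highest-weight vector $|h\rangle$ in the NS sector, and on $|h\rangle$ and $G_0|h\rangle$ in the R sector. It carries a symmetric bilinear form $(\ ,\ )$, for which $|h\rangle$ has norm $1$, even and odd vectors are orthogonal, and $L_{-n},G_{-k}$ are adjoint to $L_n,G_k$.

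Let $\chi$ be the algebra homomorphism from $U(\nn)$ to the scalars that sends $L_{-1}$ and (in the NS sector) $G_{-1/2}$ to $1$, and all other modes to $0$. Define a linear form on $M(h)$ by $\ell(x|h\rangle)=\chi(x)$ and, in the R sector, $\ell(xG_0|h\rangle)=0$. For generic $h$ the form $(\ ,\ )$ is nondegenerate. The \emph{Whittaker vector} is then the formal sum $W=\sum_kW_k$, with $W_k$ of level $k$, such that $(W,v)=\ell(v)$ for all $v$. It satisfies $W_0=|h\rangle$ and
\begin{equation}\label{whit}
\begin{aligned}
&\text{NS:}&& G_kW=\delta_{k,1/2}\,W&&(k>0),\\
&\text{R:}&& G_kW=0,\quad L_kW=\delta_{k,1}\,W&&(k>0),\quad W\text{ even}.
\end{aligned}
\end{equation}

Let $[a_n,a_{n'}]=n\delta_{n,-n'}$ and $\{b_k,b_l\}=\delta_{k,-l}$. The free field representation (see \cite{DLM12,ADM}) is given by
\begin{equation}\label{ff}
G_k=-\gamma(2k+1)\,b_k+\sum_{n\in\mathbb Z}a_nb_{k-n},\qquad \gamma=\frac{\alpha-1}{2\sqrt\alpha},
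\end{equation}
and has $c=\frac32-12\gamma^2$. We let the modes act on $\mathscr R$ as follows. For $n,k>0$ and $j=\lceil k\rceil-1$,
\begin{equation}\label{modes}
\begin{aligned}
a_{-n}&=(-1)^{n-1}p_n/\sqrt\alpha,& a_n&=(-1)^{n-1}\sqrt\alpha\,n\partial_n,& a_0&=\eta,\\
b_{-k}&=(-1)^{j}\tp_j/\sqrt\alpha,& b_k&=(-1)^j\sqrt\alpha\,\td_j .
\end{aligned}
\end{equation}
In the R sector we adjoin to $\mathscr R$ an odd element $\vartheta$ that anticommutes with all $\tp_j$ and $\td_j$ and satisfies $\vartheta^2=\alpha/2$, and we set $b_0=\vartheta/\sqrt\alpha$. The vector $1$ has highest weight $h=\frac12\eta^2-\gamma\eta$, increased by $\frac1{16}$ in the R sector. There is thus a homomorphism $\pi$ from $M(h)$ to the Fock space such that $\pi|h\rangle=1$.

\subsection{Main results}

Let $\alpha$ and $\eta$ be indeterminates, and put
\begin{equation}
\nu_{i,j}=2\sqrt\alpha\,\eta+i-\alpha j .
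\end{equation}
In the next two theorems, $(i_1,j_1),\dots,(i_m,j_m)$ are the circles of $\La$.

\begin{theorem}\label{thmNS}
In the NS sector, $\pi(W)=\sum_\La w_\La\,J_\La/\|J_\La\|^2$, where, with $\la=\La^*$,
\[
w_\La=(-1)^{\binom m2}(2\alpha)^{|\La^\cd|}
\prod_{(i,j)\in\la}\frac{\nu_{\la'_j+i+1,\,\la_i+j+1}}{\nu_{2i,2j}\;\nu_{2i+1,2j+1}}
\prod_{1\le a\le b\le m}\frac1{\nu_{i_a+i_b,\,j_a+j_b}} .
\]
\end{theorem}

\begin{theorem}\label{thmR}
In the R sector, $\pi(W)=\sum_\La w_\La\,\vartheta^mJ_\La/\|J_\La\|^2$, where, with $\mu=\La^\cd$,
\[
w_\La=2^m(2\alpha)^{|\La^\cd|}
\prod_{(i,j)\in\mu}\frac{\nu_{\mu'_j+i+1,\,\mu_i+j+1}}{\nu_{2i,2j+1}\;\nu_{2i+1,2j}}
\prod_{1\le a\le b\le m}\frac1{\nu_{i_a+i_b+1,\,j_a+j_b+1}} .
\]
\end{theorem}

Theorem \ref{thmNS} is the factorization predicted in \cite{DLM12}, in the same free field representation; we have arranged the factors in our own way. In the R sector, the correspondence used in \cite{DLM12,ADM} attaches $\tp_0$ to the zero mode. Ours does not, so Theorem \ref{thmR} is a different expansion from the one proposed there. It has the merit that the two sectors differ essentially by the exchange of $\La^*$ and $\La^\cd$.

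The remaining results concern the NS sector. Let $\ep_1$ be a transcendental complex number, let $\ep_2=1/\ep_1$, and write
\begin{equation}\label{param}
\ep_{i,j}=i\ep_1+j\ep_2,\qquad c=\tfrac32+3\ep_{1,1}^2,\qquad h_{i,j}=\tfrac18\big(\ep_{1,1}^2-\ep_{i,j}^2\big).
\end{equation}
This corresponds to $\alpha=-\ep_1^2$. We call $(r,s)$ a \emph{Kac pair} if $r,s\ge1$ and $r+s$ is even.

\begin{theorem}\label{thmBZ}
Let $(r,s)$ be a Kac pair. There is a unique $D_{r,s}\in U(\nn)$ of level $rs/2$ such that $\chi(D_{r,s})=1$ and $D_{r,s}|h_{r,s}\rangle$ is singular. It satisfies
\[
\big(D_{r,s}|h\rangle,\,D_{r,s}|h\rangle\big)=R_{r,s}\,(h-h_{r,s})+O\big((h-h_{r,s})^2\big),
\]
where
\begin{equation}\label{Rrs}
R_{r,s}=2^{2-rs}\prod\ep_{i,j},
\end{equation}
and the product runs over $1-r\le i\le r$ and $1-s\le j\le s$ with $i+j$ even and $(i,j)\ne(0,0),(r,s)$.
\end{theorem}

The condition $\chi(D_{r,s})=1$ is the usual normalization $D_{r,s}=G_{-1/2}^{rs}+\cdots$. Formula \eqref{Rrs} was proposed by Belavin and Zamolodchikov \cite{BZ} in their work on the higher equations of motion of super-Liouville theory. It is an input of the recursion relations for superconformal blocks \cite{HJS}. The Virasoro analogue, due to Zamolodchikov \cite{Zam}, was proved in \cite{Y3}. We know of no earlier complete proof in the superconformal case.

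Finally, let $Y=(Y_1,Y_2)$ be a pair of partitions. Set $\varphi_{11}=\varphi_{22}=0$ and $\varphi_{12}=-\varphi_{21}=\varphi$. For $p,q\in\{1,2\}$ and $x\in Y_p$, define the \emph{weight}
\begin{equation}\label{weights}
E_{pq}(x)=\varphi_{pq}-l_{Y_q}(x)\,\ep_1+\big(a_{Y_p}(x)+1\big)\ep_2 ,
\end{equation}
and call it \emph{even} if $l_{Y_q}(x)+a_{Y_p}(x)+1$ is even. Let $k(Y)$ be the sum of $(-1)^{i+j}$ over the cells $(i,j)$ of $Y_1$ and $Y_2$. The instanton sum of the pure $SU(2)$ theory on $\mathbb C^2/\mathbb Z_2$ is
\begin{equation}\label{Zn}
Z_n=\sum_{\substack{|Y_1|+|Y_2|=n\\ k(Y)\in\{0,1\}}}\ \prod_{E\text{ even}}\frac1{E\,(\ep_{1,1}-E)} .
\end{equation}

\begin{theorem}\label{thmAGT}
If $h=\frac18(\ep_{1,1}^2-\varphi^2)$, then $(W_{n/2},W_{n/2})=2^nZ_n$ for all $n\geq0$.
\end{theorem}

This is the relation conjectured by Belavin and Feigin \cite{BF}. Other routes to it have been described, through a coset decomposition and wall-crossing \cite{BBFLT,Ohk}, and through a limit of the deformed Virasoro algebra \cite{BBT,IOY}. For Theorem \ref{thmAGT} we therefore claim only a new and direct proof. We do not determine the norm in the R sector, and we do not treat conformal blocks with matter.

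\subsection{Organization of the article}

Section \ref{sec2} collects the known properties of the $J_\La$ that we need. In Section \ref{sec3} we show that adding a circle, and turning a square into a circle, are governed by two Clifford algebras. The resulting coefficients are of the type computed in \cite{GJL}; we derive them from the evaluation and norm formulas, in a form adapted to our purpose.

Theorems \ref{thmNS} and \ref{thmR} are proved in Section \ref{sec4}. In \cite{Y1}, the Calogero--Sutherland Hamiltonian is written in terms of the Virasoro modes. Here the same role is played by the second conserved operator $\Delta$, which turns out to be a combination of the supercurrent modes.

Theorems \ref{thmBZ} and \ref{thmAGT} are proved together in Section \ref{sec5}. As in \cite{FL,HJS2}, we compare two recursions. However, we do not assume that their constants agree: this is forced by the decay of the Whittaker vector at large $h$. The recursion for $Z_n$ is derived in Appendix \ref{appA} from a theorem of Yanagida \cite{Y2}.

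\section{Definitions}\label{sec2}

\subsection{Jack polynomials in superspace}

The content of a cell is $\ka(i,j)=\alpha(j-1)-(i-1)$. We shall use the operators
\[
d=\sum_i\theta_i\partial_{x_i}=\sum_{n\geq1}n\,\tp_{n-1}\partial_n,\qquad
d^\perp=\sum_ix_i\partial_{\theta_i}=\sum_{n\geq1}p_n\td_{n-1},
\]
which are adjoint to each other, and
\[
\Delta=\alpha\sum_ix_i\theta_i\partial_{x_i}\partial_{\theta_i}+\sum_{i\ne j}\frac{x_i\theta_j+x_j\theta_i}{x_i-x_j}\partial_{\theta_i}.
\]
Besides \eqref{norm}, we rely on the following results.

\begin{enumerate}
\item[(J1)] $\Delta J_\La=\big(\sum_s\ka(s)\big)J_\La$, where $s$ runs over the circles of $\La$ \cite[Theorem 6]{DLMeva}.
\item[(J2)] If $J_\Omega$ occurs in $p_1J_\La$, then $\La^*\subset\Omega^*$. If it occurs in $\tp_0J_\La$, then $\Omega$ is $\La$ with one more circle. If it occurs in $dJ_\La$, then $\Omega^\cd=\La^\cd$ \cite[Propositions 10, 11 and Appendix A]{DLMeva}.
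\item[(J3)] In $N\geq\ell(\La^\cd)$ variables, set $x_1=\dots=x_N=1$. If $m=0$, then $J_\La$ takes the value $\prod_{s\in\La^*}(N+\ka(s))$. If $m=1$, then $N\partial_{\theta_1}J_\La$ takes the value $\prod_{s\in\La^\cd}(N+\ka(s))$ \cite[Theorem 26]{DLMeva}.
\item[(J4)] For $\alpha>0$, $J_\La$ is a positive multiple of the monic polynomial $P_\La$ \cite[Theorem 34]{DLMeva}. As $\alpha\to\infty$, $P_\La$ tends to the monomial function $m_\La$ \cite[Section 6]{DLM07}.
\end{enumerate}
Here $m_\La$ is normalized so that its coefficient of $\theta_1\cdots\theta_m\,x_1^{\La_1}x_2^{\La_2}\cdots$ is $1$, where $\La_1>\dots>\La_m$ are the numbers of squares in the circled rows, and $\La_{m+1},\La_{m+2},\dots$ are the lengths of the other rows.

Substituting $\partial_{\theta_i}=\sum_jx_i^j\td_j$ in the definition of $\Delta$, and expanding the quotients $(x_i^n-x_j^n)/(x_i-x_j)$, we obtain
\begin{equation}\label{Delta}
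\Delta=(\alpha-1)\sum_{j\geq0}j\,\tp_j\td_j+\sum_{j\ge0,\;n\ge1}\big(\alpha n\,\tp_{j+n}\partial_n\td_j+p_n\,\tp_j\td_{j+n}\big).
\end{equation}
The coefficient of $\tp_i\td_j$ is the $(i,j)$ entry of the Lax matrix of Nazarov and Sklyanin \cite{NS}. Let
\begin{equation}\label{q}
q=[\td_0,\Delta]=\sum_{n\geq1}p_n\td_n .
\end{equation}
By (J2) and adjointness, $\td_0$ deletes one circle. By (J1), $q$ does the same, with an additional factor $\ka(s)$ when the circle $s$ is deleted.

\begin{lemma}\label{support}
If $J_\Omega$ occurs in $dJ_\La$, then $\Omega$ is obtained from $\La$ by turning one square into a circle.
\end{lemma}
\begin{proof}
From \eqref{Delta} we get $[\Delta,p_1]=\alpha\sum_j\tp_{j+1}\td_j$, and hence $\alpha d^\perp=[q,[\Delta,p_1]]$. The operators $q$ and $\Delta$ do not change the squares, while $p_1$ adds one. As $J_\La$ occurs in $d^\perp J_\Omega$, it follows that $\Omega^*\subset\La^*$. Moreover $\Omega^\cd=\La^\cd$ by (J2), and $d$ raises the fermionic degree by one.
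\end{proof}

\subsection{Corners of a diagram}

Following Kerov \cite{Ker}, we attach to a partition $\la$ a rational function of $z$. With $z_{i,j}=z-\ka(i,j)$, it is
\begin{equation}\label{K}
K_\la(z)=\frac1z\prod_{(i,j)\in\la}\frac{z_{i,j}\,z_{i+1,j+1}}{z_{i,j+1}\,z_{i+1,j}} .
\end{equation}
Let $(a,b)$ be an addable cell of $\la$. Telescope the product along the rows $i<a$, and along the columns in the rest of the diagram. This gives
\begin{equation}\label{Ktel}
K_\la(z)=\frac1{z_{a,b}}\prod_{i<a}\frac{z_{i+1,\la_i+1}}{z_{i,\la_i+1}}\prod_{j<b}\frac{z_{\la'_j+1,j+1}}{z_{\la'_j+1,j}} .
\end{equation}
After cancellations, the poles of $K_\la$ are the numbers $\ka(s)$ with $s$ addable, and its zeros are the numbers $\ka(s)+\alpha-1$ with $s$ removable. All are simple. Each factor of the product in \eqref{K} is $1+O(z^{-2})$. We can therefore define $\tau_\la(s)$ and $\sigma_\la(s)$ by
\begin{equation}\label{pf}
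K_\la(z)=\sum_{s\text{ addable}}\frac{\tau_\la(s)}{z-\ka(s)},\qquad
\frac1{K_\la(z)}=z-\sum_{s\text{ removable}}\frac{\alpha\,\sigma_\la(s)}{z-\ka(s)-\alpha+1},
\end{equation}
and we have $\sum_s\tau_\la(s)=1$.

\section{Adding and removing circles}\label{sec3}

If $S$ is a set of addable cells of $\la$, we write $J_{\la,S}$ for the Jack superpolynomial with $\La^*=\la$ and circles $S$. If $S$ is a set of removable cells of $\mu$, we write $J^{\mu,S}$ for the one with $\La^\cd=\mu$ and circles $S$. When $S$ is empty we write $J_\la$ or $J_\mu$. If $S$ consists of $s_1,\dots,s_m$, listed from top to bottom, we set
\[
V(S)=\prod_{a<b}\big(\ka(s_a)-\ka(s_b)\big).
\]

\subsection{Norms and fermionic degree one}

\begin{lemma}\label{norms}
We have
\[
\frac{\|J_{\la,S}\|^2}{\|J_\la\|^2}=\frac1{V(S)^2}\prod_{s\in S}\frac\alpha{\tau_\la(s)},\qquad
\frac{\|J^{\mu,S}\|^2}{\|J_\mu\|^2}=\frac1{V(S)^2}\prod_{s\in S}\frac1{\sigma_\mu(s)} .
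\]
\end{lemma}
\begin{proof}
Suppose first that $S=\{s\}$ with $s=(a,b)$, and let $\mu=\la\cup s$ and $\La=(\mu,\la)$. By \eqref{Ktel}, $(z-\ka(s))K_\la(z)$ has one factor for each cell of $\la$ in the column or the row of $s$. Let $A$ and $L$ be the arm- and leg-length of such a cell in $\la$.

At $z=\ka(s)$, the factors for a column cell and for a row cell are respectively
\[
\frac{L+\alpha(A+1)}{L+1+\alpha(A+1)}=\frac{h^\uparrow_\la}{h^\uparrow_\La},\qquad
\frac{L+1+\alpha A}{L+1+\alpha(A+1)}=\frac{h^\downarrow_\la}{h^\downarrow_\La}.
\]
All other hooks of $\la$ and $\La$ agree, so \eqref{norm} gives $\tau_\la(s)=\alpha\|J_\la\|^2/\|J_\La\|^2$.

At $z=\ka(s)+\alpha-1$, the factors are
\[
\frac{L+1+\alpha A}{L+2+\alpha A}=\frac{h^\downarrow_\La}{h^\downarrow_\mu},\qquad
\frac{L+\alpha(A+1)}{L+\alpha(A+2)}=\frac{h^\uparrow_\La}{h^\uparrow_\mu}.
\]
Their product is $\|J_\La\|^2/\|J_\mu\|^2$, since the cell $s$ contributes $\alpha$ to both norms. Comparing $K_\mu$ with $K_\la$ in \eqref{K} shows that this product also equals $1/\sigma_\mu(s)$.

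Now let $S$ be arbitrary. Each pair $s_a,s_b$ with $a<b$ removes exactly one square from $\mathcal B\La$, and both hooks of that square equal $\ka(s_a)-\ka(s_b)$. Hence
\[
V(S)^2\,\|J_\La\|^2=\alpha^m\prod_{x\in\La^*}h^\uparrow_\La(x)h^\downarrow_\La(x).
\]
Fix either $\La^*$ or $\La^\cd$. Then one hook of $x$ is affected only by a circle in the row of $x$, and the other only by a circle in its column. The right side, divided by its value for $S=\emptyset$, is therefore multiplicative in $S$.
\end{proof}

\begin{lemma}\label{degone}
If $s$ is an addable cell of $\la$, then $\td_0J_{\la,\{s\}}=J_\la$ and $d^\perp J_{\la,\{s\}}=J_{\la\cup s}$.
\end{lemma}
\begin{proof}
By (J2), $\td_0J_{\la,\{s\}}=A\,J_\la$ and $d^\perp J_{\la,\{s\}}=B\,J_{\la\cup s}$ for some scalars $A$ and $B$. In $N$ variables we have $\sum_i\partial_{\theta_i}=N\td_0+q$, so that
\[
\sum_i\partial_{\theta_i}J_{\la,\{s\}}=A\,(N+\ka(s))\,J_\la,\qquad \sum_ix_i\partial_{\theta_i}J_{\la,\{s\}}=B\,J_{\la\cup s}.
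\]
Set all $x_i=1$. By symmetry and (J3), both left sides become $\prod_{t\in\la\cup s}(N+\ka(t))$. The right sides become $A$ and $B$ times the same product.
\end{proof}

\subsection{Two Clifford algebras}

The operator $\tp_0$ preserves the span of the $J_{\la,S}$ for fixed $\la$. The operator $d$ preserves the span of the $J^{\mu,S}$ for fixed $\mu$. So do their adjoints. We treat the two cases at once, with the following dictionary:
\begin{equation}\label{dict}
\begin{array}{c|ccccc}
 &X&X^\perp&J_S&t(s)&\rho\\ \hline
\La^*=\la&\tp_0&\alpha\td_0&J_{\la,S}&\tau_\la(s)&\alpha\\
\La^\cd=\mu&d&d^\perp&J^{\mu,S}&\sigma_\mu(s)&1
\end{array}
\end{equation}

\begin{proposition}\label{cliff}
In both cases,
\begin{align}
XJ_S&=\sum_{s\notin S}t(s)\prod_{s'\in S}\big(\ka(s)-\ka(s')\big)\;J_{S\cup s},\label{up}\\
X^\perp J_S&=\rho\sum_{s\in S}\ \prod_{s'\in S\setminus s}\big(\ka(s)-\ka(s')\big)^{-1}\;J_{S\setminus s}.\label{down}
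\end{align}
\end{proposition}
\begin{proof}
By (J2) and Lemma \ref{support}, we can write $X=\sum_sX_s$. Here $X_sJ_S$ is a multiple of $J_{S\cup s}$, and vanishes if $s\in S$. We have $X^2=0$ and
\[
\{\tp_0,\alpha\td_0\}=\alpha,\qquad \{d,d^\perp\}=\sum_{n\ge1}n\,(p_n\partial_n+\tp_{n-1}\td_{n-1}).
\]
The last operator multiplies $J_\La$ by $|\La^\cd|$. Thus $\{X,X^\perp\}$ is a scalar on the span of the $J_S$. Apply these relations to $J_S$, and separate the terms according to the resulting set of circles. This gives
\[
\{X_s,X_{s'}\}=0,\qquad\{X_s,X_{s'}^\perp\}=0\qquad(s\ne s').
\]
By Lemma \ref{degone}, $X^\perp J_{\{s\}}=\rho J_\emptyset$. Adjointness and Lemma \ref{norms} then give $X_sJ_\emptyset=t(s)J_{\{s\}}$. Consequently $X_s^\perp X_sJ_\emptyset=\rho\,t(s)J_\emptyset$.

Let $v=X_{s_1}\cdots X_{s_m}J_\emptyset$, with $S$ listed from top to bottom. The anticommutation relations yield
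\begin{equation}\label{rem}
X_{s_a}^\perp v=(-1)^{a-1}\rho\,t(s_a)\,X_{s_1}\cdots\widehat{X_{s_a}}\cdots X_{s_m}J_\emptyset ,
\end{equation}
whence $\|v\|^2=\|J_\emptyset\|^2\prod_a\rho\,t(s_a)$. Since $v$ is a multiple of $J_S$, Lemma \ref{norms} implies
\begin{equation}\label{vJ}
v=\pm\,V(S)\prod_at(s_a)\;J_S ,
\end{equation}
with a sign that does not depend on $\alpha$.

To find the sign, let $\alpha\to\infty$ and use (J4). Each operator in $v$ creates a circle above those already present. In that situation the corresponding coefficient of $X$ in the monomial basis is positive: it is $1$ for $X=\sum_i\theta_i$, and it is the length of the row for $X=\sum_i\theta_i\partial_{x_i}$. Since $V(S)$ and the $t(s)$ are positive for $\alpha>0$, the sign is $+$.

Both sides of \eqref{vJ} are antisymmetric in $s_1,\dots,s_m$, so \eqref{vJ} holds for any ordering of $S$. This gives \eqref{up}, and together with \eqref{rem} it gives \eqref{down}.
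\end{proof}

\subsection{A linear equation}

\begin{lemma}\label{lin}
Let $u$ be transcendental over $\mathbb Q(\alpha)$. Put $y(s)=u-\ka(s)$ and $\mathcal YJ_S=\big(\sum_{s\in S}y(s)\big)J_S$. If $w$ lies in the span of the $J_S$ and $\mathcal Yw=Xw$, then
\[
\langle J_S,w\rangle=(-1)^{\binom m2}\rho^m\,\langle J_\emptyset,w\rangle\prod_{a}\frac1{y(s_a)}\prod_{a<b}\frac1{y(s_a)+y(s_b)} .
\]
\end{lemma}
\begin{proof}
Write $y_a=y(s_a)$ and $w_S=\langle J_S,w\rangle$. By \eqref{down}, the equation reads
\[
(y_1+\dots+y_m)\,w_S=\rho\sum_aw_{S\setminus s_a}\prod_{b\neq a}\frac1{y_b-y_a}.
\]
This determines $w_S$ from $w_\emptyset$. The proposed values satisfy it if and only if
\[
\sum_ay_a=\sum_ay_a\prod_{b\ne a}\frac{y_a+y_b}{y_a-y_b}.
\]
This classical identity follows by summing the residues of $\prod_b(z+y_b)/(z-y_b)$.
\end{proof}

\section{Expansion formulas}\label{sec4}

In this section we write $W$ for $\pi(W)$. For a cell $s=(i,j)$, let
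\[
y(s)=\tfrac12\nu_{2i,2j}\quad\text{(NS)},\qquad y(s)=\tfrac12\nu_{2i+1,2j+1}\quad\text{(R)}.
\]
In both sectors $y(s)=u-\ka(s)$, with $u=y(1,1)$. Let $\mathcal Y$ be the operator that multiplies $J_\La$ by the sum of the $y(s)$ over the circles of $\La$. In the R sector, $\mathcal Y$ commutes with $\vartheta$.

\begin{lemma}\label{H}
The operator $\mathcal H=\sqrt\alpha\sum_{k>0}b_{-k}G_k$ equals $\mathcal Y$ in the NS sector, and $\mathcal Y+d\,\vartheta$ in the R sector.
\end{lemma}
\begin{proof}
By \eqref{ff},
\begin{multline*}
\sum_{k>0}b_{-k}G_k=\sum_{k>0}\big(\eta-\gamma(2k+1)\big)b_{-k}b_k+\sum_{\substack{k,l>0\\k\ne l}}a_{k-l}b_{-k}b_l\\
+\sum_{k,l>0}a_{k+l}b_{-k}b_{-l}+\sum_{k>0}a_kb_{-k}b_0,
\end{multline*}
where the last sum is present only in the R sector. The third sum vanishes by antisymmetry. By \eqref{modes} and \eqref{Delta}, the first two sums, multiplied by $\sqrt\alpha$, equal $u\sum_j\tp_j\td_j-\Delta$. This is $\mathcal Y$ by (J1). Finally, $\sum_{k>0}a_kb_{-k}=d$ in the R sector.
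\end{proof}

For a cell $s=(a,b)$, put $z_s=\nu_{a+1,b+1}$. Then
\begin{equation}\label{zs}
z_s-\ka(i,j)=\nu_{a+i,\,b+j}.
\end{equation}

\begin{lemma}\label{prod}
Let
\[
\Phi_\la=\prod_{(i,j)\in\la}\frac{\nu_{\la'_j+i+1,\,\la_i+j+1}}{\nu_{2i,2j}\,\nu_{2i+1,2j+1}},\qquad
\Psi_\la=\prod_{(i,j)\in\la}\frac{\nu_{\la'_j+i+1,\,\la_i+j+1}}{\nu_{2i,2j+1}\,\nu_{2i+1,2j}} .
\]
If $s$ is an addable cell of $\la$, then $\Phi_{\la\cup s}=\Phi_\la\,K_\la(z_s)$ and $\Psi_{\la\cup s}=\Psi_\la\,K_{\la\cup s}(z_s)$.
\end{lemma}
\begin{proof}
Let $s=(a,b)$. The new cell contributes $1/\nu_{2a,2b}$ to $\Phi_{\la\cup s}$. The only other factors that change belong to the column and the row of $s$. Thus
\[
\frac{\Phi_{\la\cup s}}{\Phi_\la}=\frac1{\nu_{2a,2b}}\prod_{i<a}\frac{\nu_{a+i+1,\,b+\la_i+1}}{\nu_{a+i,\,b+\la_i+1}}\prod_{j<b}\frac{\nu_{a+\la'_j+1,\,b+j+1}}{\nu_{a+\la'_j+1,\,b+j}},
\]
which is $K_\la(z_s)$ by \eqref{Ktel} and \eqref{zs}. The second statement follows from the first, because
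\[
\frac{K_{\la\cup s}(z_s)}{K_\la(z_s)}=\frac{\nu_{2a,2b}\,\nu_{2a+1,2b+1}}{\nu_{2a,2b+1}\,\nu_{2a+1,2b}}.\qedhere
\]
\end{proof}

\subsection{First expansion formula}

\begin{proof}[Proof of Theorem \ref{thmNS}]
By \eqref{whit} and Lemma \ref{H}, we have $\mathcal YW=\sqrt\alpha\,b_{-1/2}W=\tp_0W$. Put $\omega_\la=\langle J_\la,W\rangle$. Lemma \ref{lin}, applied to the first line of \eqref{dict}, gives
\begin{equation}\label{NSferm}
\langle J_{\la,S},W\rangle=(-1)^{\binom m2}\alpha^m\,\omega_\la\prod_a\frac1{y(s_a)}\prod_{a<b}\frac1{y(s_a)+y(s_b)} .
\end{equation}
It remains to show that $\omega_\la=(2\alpha)^{|\la|}\Phi_\la$.

From \eqref{ff}, \eqref{modes} and \eqref{q} we get $G_{1/2}=d+u\,\td_0-q$. The operator $u\,\td_0-q$ acts like $\td_0$, with an additional factor $y(s')$ when the circle $s'$ is deleted. Pair the equation $G_{1/2}W=W$ with $J_{\la,\{s\}}$. By Lemma \ref{degone} and \eqref{up},
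\[
\omega_{\la\cup s}+\frac1\alpha\sum_{s'\neq s}y(s')\,\tau_\la(s')\big(\ka(s')-\ka(s)\big)\langle J_{\la,\{s,s'\}},W\rangle=\langle J_{\la,\{s\}},W\rangle .
\]
We substitute \eqref{NSferm} and use $\sum_{s'}\tau_\la(s')=1$. This gives
\[
\omega_{\la\cup s}=\frac{\alpha\,\omega_\la}{y(s)}\sum_{s'}\tau_\la(s')\left(1-\frac{y(s')-y(s)}{y(s')+y(s)}\right)
=2\alpha\,\omega_\la\sum_{s'}\frac{\tau_\la(s')}{y(s)+y(s')} .
\]
Since $y(s)+y(s')=z_s-\ka(s')$, the last sum is $K_\la(z_s)$ by \eqref{pf}. As $\omega_\emptyset=1$, Lemma \ref{prod} completes the proof.
\end{proof}

As an illustration, let $u=\sqrt\alpha\,\eta+1-\alpha$. At level $3/2$ the Jack superpolynomials are $\tp_0p_1+\alpha\tp_1$ and $\tp_0p_1-\tp_1$, with squared norms $\alpha^2(\alpha+1)$ and $\alpha(\alpha+1)$. The theorem gives
\[
W_{1/2}=\frac{\tp_0}u,\qquad W_1=\frac{p_1}u,\qquad W_{3/2}=\frac{\alpha\tp_1+(u+1-\alpha)\tp_0p_1}{u(u+1)(u-\alpha)} .
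\]

\subsection{Second expansion formula}

\begin{proof}[Proof of Theorem \ref{thmR}]
Since $W$ is even, we can write $W=\sum_m\vartheta^mw^{(m)}$, with $w^{(m)}$ of fermionic degree $m$. By \eqref{whit}, $\mathcal HW=0$. By Lemma \ref{H}, this means that
\[
\mathcal Yw^{(m+1)}=(-1)^md\,w^{(m)}.
\]
Hence $w=\sum_m(-1)^{\binom m2}w^{(m)}$ satisfies $\mathcal Yw=dw$. Put $\omega_\mu=\langle J_\mu,w^{(0)}\rangle$. Lemma \ref{lin}, applied to the second line of \eqref{dict}, gives
\begin{equation}\label{Rferm}
\langle J^{\mu,S},w^{(m)}\rangle=\omega_\mu\prod_a\frac1{y(s_a)}\prod_{a<b}\frac1{y(s_a)+y(s_b)} .
\end{equation}
It remains to show that $\omega_\mu=(2\alpha)^{|\mu|}\Psi_\mu$.

For $k>0$ we have $G_kG_0W=2L_kW=2\delta_{k,1}W$. Therefore
\begin{equation}\label{HG0}
\mathcal H\,G_0W=2\,\tp_0W .
\end{equation}
Let $v=\frac12\nu_{1,1}$. By \eqref{ff}, $G_0=\frac v\alpha\vartheta+d+d^\perp$. The components of $G_0W$ of fermionic degrees $0$ and $1$ are
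\[
\vartheta\Big(\frac v\alpha w^{(0)}-d^\perp w^{(1)}\Big)\qquad\text{and}\qquad \frac v2w^{(1)}+dw^{(0)}+\frac\alpha2d^\perp w^{(2)} .
\]
The component of degree $1$ of \eqref{HG0} is thus
\begin{equation}\label{deg1}
\mathcal Y\Big(\frac v2w^{(1)}+dw^{(0)}+\frac\alpha2d^\perp w^{(2)}\Big)+\frac v2\,dw^{(0)}-\frac\alpha2\,dd^\perp w^{(1)}=2\,\tp_0w^{(0)} .
\end{equation}

We pair this with $J=J^{\mu,\{s\}}$, where $\mu=\la\cup s$. Write $y=y(s)$, and for a removable cell $s'$ of $\mu$ write $y'=y(s')$ and $\sigma'=\sigma_\mu(s')$. Proposition \ref{cliff} and \eqref{Rferm} give
\begin{align*}
\langle J,w^{(1)}\rangle&=\frac{\omega_\mu}y,&
\langle J,d^\perp w^{(2)}\rangle&=\frac{\omega_\mu}y\sum_{s'}\frac{\sigma'\,(y-y')}{y'(y+y')},\\
\langle J,dw^{(0)}\rangle&=\omega_\mu,&
\langle J,dd^\perp w^{(1)}\rangle&=\omega_\mu\sum_{s'}\frac{\sigma'}{y'} .
\end{align*}
By Lemma \ref{degone}, $\langle J,\tp_0w^{(0)}\rangle=\alpha\,\omega_\la$. Equation \eqref{deg1} becomes
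\[
\omega_\mu\Big(v+y-\alpha\sum_{s'}\frac{\sigma'}{y+y'}\Big)=2\alpha\,\omega_\la .
\]
Now $v+y=z_s$ and $y+y'=z_s-\ka(s')-\alpha+1$. By \eqref{pf}, the bracket is $1/K_\mu(z_s)$. Hence $\omega_\mu=2\alpha\,\omega_\la K_\mu(z_s)$, and Lemma \ref{prod} completes the proof.
\end{proof}

For instance, at the first level,
\[
W_1=\frac{2\nu_{3,3}\,p_1+4\,\vartheta\,\tp_0}{\nu_{2,3}\,\nu_{3,2}} .
\]

\section{Normalization of the Whittaker vector}\label{sec5}

From now on we work in the NS sector, with the parameters \eqref{param}. We identify $M(h)$ with $U(\nn)$ for all $h$, and we consider the rational functions
\[
N_n(h)=(W_{n/2},W_{n/2})=\ell(W_{n/2}).
\]

\subsection{Behaviour at infinity}

\begin{lemma}\label{decay}
As $h\to\infty$, both $N_n$ and $Z_n$ are $O(h^{-\lceil n/2\rceil})$.
\end{lemma}
\begin{proof}
Use the basis of monomials $U=G_{-k_1}\cdots G_{-k_m}L_{-n_1}\cdots L_{-n_p}|h\rangle$, with $k_1>\dots>k_m$ and $n_1\geq\dots\geq n_p$. Let $|U|=m+p$. At level $n/2$, the form $\ell$ vanishes on all of them except $U_0=G_{-1/2}^n|h\rangle$, for which $|U_0|=\lceil n/2\rceil$. So $N_n$ is the coefficient of $U_0$ in $W_{n/2}$.

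For $k,j>0$, the operators $G_{-k}-\eta b_{-k}$ and $L_{-j}-\eta a_{-j}$ on the Fock space do not depend on $\eta$. Hence $\eta^{-|U|}\pi(U)$ tends, as $\eta\to\infty$, to the corresponding monomial in the free modes. These limits form a basis. By Theorem \ref{thmNS},
\[
w_\La=O\big(\eta^{-|\La^*|-m(m+1)/2}\big).
\]
At level $n/2=|\La^*|+m/2$, this is $O(\eta^{-\lceil n/2\rceil})$. The coefficient of $U$ in $W_{n/2}$ is therefore $O(\eta^{-|U|-\lceil n/2\rceil})$. Taking $U=U_0$ and using $h\sim\eta^2/2$ proves the claim for $N_n$.

By Lemma \ref{count} below, each term of \eqref{Zn} involves exactly $n$ even weights, and at most $\lfloor n/2\rfloor$ of them have $p=q$. Each of the others contributes $O(\varphi^{-2})=O(h^{-1})$.
\end{proof}

\subsection{Recursion relations}

Let $p(n)$ be the dimension of $M(h)$ at level $n/2$, with $p(n)=0$ for $n<0$. By the Kac determinant formula \cite{MRC}, the determinant of the form at level $n/2$ is a nonzero constant times
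\[
\prod_{(r,s)}(h-h_{r,s})^{p(n-rs)},
\]
the product being over all Kac pairs. As $\ep_1$ is transcendental, these $h_{r,s}$ are distinct. For the same reason, none of them equals a number $h_{r',s'}+r's'/2=h_{r',-s'}$ with $(r',s')$ a Kac pair.

At $h=h_{r,s}$, the radical of the form is zero below level $rs/2$ and is one-dimensional at that level. It is spanned there by a singular vector $D|h_{r,s}\rangle$. Every singular vector of positive level lies in the radical, so $D$ is unique up to a scalar. Set
\begin{equation}\label{Ars}
R(D)=\frac{\partial}{\partial h}\big(D|h\rangle,D|h\rangle\big)\Big|_{h=h_{r,s}},\qquad A_{r,s}=\frac{\chi(D)^2}{R(D)} .
\end{equation}
The next proof shows that $R(D)\neq0$.

\begin{proposition}\label{recN}
For $n>0$,
\[
N_n(h)=\sum_{rs\le n}\frac{A_{r,s}}{h-h_{r,s}}\,N_{n-rs}(h_{r,-s}),
\]
where the sum is over Kac pairs.
\end{proposition}
\begin{proof}
The module $M(h_{r,-s})$ is irreducible by the determinant formula. The singular vector therefore generates a copy of it inside the radical $\mathcal K$ of $M(h_{r,s})$. At level $n/2$, this copy has dimension $p(n-rs)$, which is the order of vanishing of the determinant. The dimension of $\mathcal K$ cannot exceed that order, so $\mathcal K\cong M(h_{r,-s})$.

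Since the two numbers are equal, the $h$-derivative $(\ ,\ )'$ of the form is nondegenerate on $\mathcal K$. It follows that the inverse Gram matrix has a simple pole at $h_{r,s}$, whose residue is the inverse of $(\ ,\ )'$ on $\mathcal K$.

Differentiate the identity $(G_{-k}v,v')=(v,G_kv')$ with respect to $h$, and take $v,v'\in\mathcal K$. The terms in which the action of $G_{\pm k}$ is differentiated vanish, because $\mathcal K$ is the radical. The same holds for the $L_n$. Thus $(\ ,\ )'$ is contravariant on $\mathcal K$, and so it is $R(D)$ times the form of $M(h_{r,-s})$. In particular $R(D)\ne0$.

Finally, $\ell(xD|h\rangle)=\chi(x)\chi(D)$. So the restriction of $\ell$ to $\mathcal K$ is $\chi(D)$ times the linear form $\ell$ of $M(h_{r,-s})$. The residue of $N_n$ at $h_{r,s}$ is therefore $A_{r,s}N_{n-rs}(h_{r,-s})$. By Lemma \ref{decay}, $N_n$ is the sum of its polar parts.
\end{proof}

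The instanton sums obey a recursion of the same shape, with explicit constants. The proof is given in Appendix \ref{appA}.

\begin{proposition}\label{recZ}
$Z_n$ is a rational function of $h$, and $Z_0=1$. For $n>0$, with $R_{r,s}$ defined by \eqref{Rrs},
\[
2^nZ_n(h)=\sum_{rs\le n}\frac{R_{r,s}^{-1}}{h-h_{r,s}}\;2^{n-rs}Z_{n-rs}(h_{r,-s}),
\]
where the sum is over Kac pairs.
\end{proposition}

\subsection{Comparison of the two recursions}

\begin{proof}[Proof of Theorems \ref{thmBZ} and \ref{thmAGT}]
We show by induction on $n$ that $N_n=2^nZ_n$, and that $A_{r,s}=R_{r,s}^{-1}$ whenever $rs=n$. The case $n=0$ is clear. If the claim holds below $n$, then Propositions \ref{recN} and \ref{recZ} give
\begin{equation}\label{diff}
N_n-2^nZ_n=\sum_{rs=n}\frac{A_{r,s}-R_{r,s}^{-1}}{h-h_{r,s}} .
\end{equation}
Let $d_n$ be the number of Kac pairs with $rs=n$. A nonzero rational function with at most $d_n$ poles, all simple, cannot be $O(h^{-d_n-1})$. By Lemma \ref{decay}, both sides of \eqref{diff} therefore vanish as soon as $d_n<\lceil n/2\rceil$.

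If $n$ is even, then $r$ and $s$ are both even, and $d_n\leq n/4$. If $n\geq5$ is odd, then $r$ is an odd number not exceeding $n$ and different from $n-2$, so $d_n\leq(n-1)/2$. Only $n=1$ and $n=3$ remain.

For $n=1$, the vector $G_{-1/2}|h\rangle$ has norm $2h$, and $R_{1,1}=2$.

For $n=3$, the Gram matrix of $G_{-1/2}^3|h\rangle$ and $G_{-3/2}|h\rangle$ is
\[
\begin{pmatrix}4h^2+2h&4h\\4h&2h+\frac23c\end{pmatrix}.
\]
At $h_{3,1}=-\ep_1^2-\frac12$, its kernel corresponds to $D=G_{-1/2}^3+\ep_1^2G_{-3/2}$. We find
\[
R(D)=8h_{3,1}+2+8\ep_1^2+2\ep_1^4=2(\ep_1^4-1).
\]
On the other hand,
\[
R_{3,1}=\tfrac12\,\ep_{2,0}\,\ep_{-2,0}\,\ep_{1,1}\,\ep_{-1,1}=2(\ep_1^4-1).
\]
The pair $(1,3)$ follows by exchanging $\ep_1$ and $\ep_2$.

This completes the induction and proves Theorem \ref{thmAGT}. Since $A_{r,s}=R_{r,s}^{-1}\ne0$, we have $\chi(D)\neq0$ in \eqref{Ars}. We can therefore normalize $D$ by $\chi(D)=1$, and then $R(D)=R_{r,s}$. This is Theorem \ref{thmBZ}.
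\end{proof}

To see the argument at work, take $n=4$ and put $\xi=\ep_1^2+\ep_2^2$. In Proposition \ref{recN}, the pair $(1,1)$ has residue $\frac12N_3(\frac12)=\frac{\xi+3}{4(\xi+2)}$. The residues of the pairs $(3,1)$ and $(1,3)$ add up to $-\frac{\xi-1}{4(\xi-2)}$. Since $N_4=O(h^{-2})$, the sum of all residues is zero. Hence
\[
A_{2,2}=\frac1{\xi^2-4}=\frac1{(\ep_1^2-\ep_2^2)^2},
\]
in agreement with \eqref{Rrs}.

\appendix

\section{Proof of Proposition \ref{recZ}}\label{appA}

A pair $Y$ with $n$ cells has $2n$ weights \eqref{weights}. We first count the even ones.

\begin{lemma}\label{count}
The number of even weights of $Y$ is $n+k-k^2$, where $k=k(Y)$. At most $|Y_p|/2$ of the weights $E_{pp}(x)$ are even.
\end{lemma}
\begin{proof}
The numbers $E$ and $\ep_{1,1}-E$ are the torus weights of the tangent space to the instanton moduli space at the fixed point $Y$. The character of that space is
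\[
F^*V+t_1t_2V^*F-(1-t_1)(1-t_2)V^*V,
\]
where $F=f_1+f_2$, $V=\sum_p\sum_{(i,j)\in Y_p}f_p\,t_1^{1-i}t_2^{1-j}$, and the star inverts all variables \cite[Section 2]{NY}. At $t_1=t_2=-1$ and $f_1=f_2=1$, it takes the value $4k-4k^2$. This is twice the number of even weights minus twice the number of odd ones, which proves the first claim. For a single partition the same computation gives $2k-4k^2$, which is never positive. This proves the second claim.
\end{proof}

Let $\hat\ep_1,\hat\ep_2,\hat\varphi$ be independent parameters. Define $\hat\ep_{i,j}$ and $\hat E$ as in \eqref{param} and \eqref{weights}, and put
\[
S(x)=4\sinh\frac x2\,\sinh\frac{\hat\ep_{1,1}-x}2=2\cosh\frac{\hat\ep_{1,1}}2-2\cosh\Big(x-\frac{\hat\ep_{1,1}}2\Big).
\]
The $K$-theoretic Nekrasov function of the pure $SU(2)$ theory has coefficients
\[
\mathcal Z_n(\hat\varphi)=\sum_{|Y_1|+|Y_2|=n}\ \prod_{\hat E}\frac1{S(\hat E)},
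\]
where the product runs over all $2n$ weights. They are $2\pi\sqrt{-1}$-periodic in $\hat\varphi$. Yanagida \cite{Y2} proved a recursion for these functions. In the present symmetric normalization it reads, for $n>0$,
\begin{equation}\label{Yan}
\mathcal Z_n(\hat\varphi)=\sum_{\substack{r,s\ge1\\ rs\le n}}\frac{\sinh\hat\ep_{r,s}}{\cosh\hat\ep_{r,s}-\cosh\hat\varphi}\;\frac{\mathcal Z_{n-rs}(\hat\ep_{r,-s})}{\Pi_{r,s}},
\end{equation}
where $\Pi_{r,s}=\prod2\sinh(\hat\ep_{i,j}/2)$, the product being over $1-r\leq i\leq r$ and $1-s\le j\le s$ with $(i,j)\neq(0,0)$. The constants can be read off at $n=rs$. There the only term with a pole at $\hat\varphi=-\hat\ep_{r,s}$ has $Y_1=(s^r)$ and $Y_2=\emptyset$, and at that point its $4rs$ numbers $\hat E$ and $\hat\ep_{1,1}-\hat E$ are exactly the $\hat\ep_{i,j}$ in the above range, including $(0,0)$.

We now take the limit to a root of unity that was considered in \cite{BBT,IOY}. Let
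\[
\hat\ep_1=\pi\sqrt{-1}+\hbar\ep_1,\qquad\hat\ep_2=-\pi\sqrt{-1}+\hbar\ep_2 ,
\]
and for $\delta\in\{0,1\}$ define
\[
f^\delta_n(\varphi)=(2\hbar)^{2n}\,\mathcal Z_n\big(\pi\sqrt{-1}\,\delta+\hbar\varphi\big).
\]
If $x=\pi\sqrt{-1}\,j+\hbar x_0$ with $j\in\mathbb Z$, then as $\hbar\to0$,
\begin{equation}\label{Slim}
S(x)\sim\hbar^2x_0(\ep_{1,1}-x_0)\quad(j\text{ even}),\qquad S(x)\to4\quad(j\text{ odd}).
\end{equation}
By Lemma \ref{count}, a pair $Y$ has at most $n$ even weights, with equality exactly when $k(Y)\in\{0,1\}$. Hence $f_n^0(\varphi)\to Z_n$ for generic $\varphi$.

Next we take the limit of the constants in \eqref{Yan}. Group the factors of $\Pi_{r,s}$ in pairs $(i,j)$, $(1-i,1-j)$. Each pair contributes $S(\hat\ep_{i,j})$. There are $rs$ pairs with $i+j$ odd, $rs-1$ pairs with $i+j$ even, and one single factor $(1,1)$. By \eqref{Slim},
\[
\Pi_{r,s}\sim4^{rs}\,\hbar^{2rs-1}\,\Pi^0_{r,s},
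\]
where $\Pi^0_{r,s}$ is the product of the $\ep_{i,j}$ over the same range, restricted to $i+j$ even. For $\hat\varphi=\pi\sqrt{-1}\,\delta+\hbar\varphi$, the first fraction in \eqref{Yan} is equivalent to
\[
\frac{2\ep_{r,s}}{\hbar\,(\ep_{r,s}^2-\varphi^2)}
\]
if $r+s\equiv\delta\pmod2$, and it is $O(\hbar)$ otherwise. Moreover, by periodicity,
\[
(2\hbar)^{2(n-rs)}\mathcal Z_{n-rs}(\hat\ep_{r,-s})=f^{\delta'}_{n-rs}(\ep_{r,-s}),\qquad\delta'\equiv r+s\pmod 2 .
\]
The point $\ep_{r,-s}$ is not of the form $\pm\ep_{r',s'}$ with $r',s'\geq1$.

By induction on $n$, it follows from \eqref{Yan} that $f^\delta_n(\varphi)$ has a limit $g^\delta_n(\varphi)$ whenever $\varphi$ is not of that form, and that
\[
g_n^\delta(\varphi)=\sum_{\substack{r,s\geq1,\ rs\le n\\ r+s\equiv\delta}}\frac{2\ep_{r,s}}{(\ep_{r,s}^2-\varphi^2)\,\Pi^0_{r,s}}\;g^\delta_{n-rs}(\ep_{r,-s})\qquad(n>0).
\]
Thus $g_n^0$ is a rational function of $\varphi^2$, and it equals $Z_n$. For a Kac pair we have
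\[
\Pi^0_{r,s}=2^{rs-2}\,\ep_{r,s}R_{r,s},\qquad \ep_{r,s}^2-\varphi^2=8(h-h_{r,s}).
\]
The coefficient in the last sum is therefore $2^{-rs}R_{r,s}^{-1}/(h-h_{r,s})$. This proves Proposition \ref{recZ}. \qed

\begin{thebibliography}{99}

\bibitem{ADM} L.~Alarie-V\'ezina, P.~Desrosiers and P.~Mathieu, \emph{Ramond singular vectors and Jack superpolynomials}, J. Phys. A \textbf{47} (2014), 035202.

\bibitem{AGT} L.~F.~Alday, D.~Gaiotto and Y.~Tachikawa, \emph{Liouville correlation functions from four-dimensional gauge theories}, Lett. Math. Phys. \textbf{91} (2010), 167--197.

\bibitem{BBFLT} A.~Belavin, M.~Bershtein, B.~Feigin, A.~Litvinov and G.~Tarnopolsky, \emph{Instanton moduli spaces and bases in coset conformal field theory}, Commun. Math. Phys. \textbf{319} (2013), 269--301.

\bibitem{BBT} A.~Belavin, M.~Bershtein and G.~Tarnopolsky, \emph{Bases in coset conformal field theory from AGT correspondence and Macdonald polynomials at the roots of unity}, JHEP \textbf{03} (2013), 019.

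\bibitem{BZ} A.~Belavin and Al.~Zamolodchikov, \emph{Higher equations of motion in $N=1$ SUSY Liouville field theory}, JETP Lett. \textbf{84} (2006), 418--424.

\bibitem{BF} V.~Belavin and B.~Feigin, \emph{Super Liouville conformal blocks from $\mathcal N=2$ $SU(2)$ quiver gauge theories}, JHEP \textbf{07} (2011), 079.

\bibitem{DLM03} P.~Desrosiers, L.~Lapointe and P.~Mathieu, \emph{Jack polynomials in superspace}, Commun. Math. Phys. \textbf{242} (2003), 331--360.

\bibitem{DLM07} P.~Desrosiers, L.~Lapointe and P.~Mathieu, \emph{Orthogonality of Jack polynomials in superspace}, Adv. Math. \textbf{212} (2007), 361--388.

\bibitem{DLMeva} P.~Desrosiers, L.~Lapointe and P.~Mathieu, \emph{Evaluation and normalization of Jack superpolynomials}, Int. Math. Res. Not. (2012), 5267--5327; arXiv:1104.3260.

\bibitem{DLM12} P.~Desrosiers, L.~Lapointe and P.~Mathieu, \emph{Superconformal field theory and Jack superpolynomials}, JHEP \textbf{09} (2012), 037.

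\bibitem{FL} V.~A.~Fateev and A.~V.~Litvinov, \emph{On AGT conjecture}, JHEP \textbf{02} (2010), 014.

\bibitem{Gai} D.~Gaiotto, \emph{Asymptotically free $\mathcal N=2$ theories and irregular conformal blocks}, arXiv:0908.0307.

\bibitem{GJL} J.~Gatica, M.~Jones and L.~Lapointe, \emph{Pieri rules for the Jack polynomials in superspace and the 6-vertex model}, Ann. Henri Poincar\'e \textbf{20} (2019), 1051--1091.

\bibitem{HJS} L.~Hadasz, Z.~Jask\'olski and P.~Suchanek, \emph{Recursion representation of the Neveu--Schwarz superconformal block}, JHEP \textbf{03} (2007), 032.

\bibitem{HJS2} L.~Hadasz, Z.~Jask\'olski and P.~Suchanek, \emph{Proving the AGT relation for $N_f=0,1,2$ antifundamentals}, JHEP \textbf{06} (2010), 046.

\bibitem{IOY} H.~Itoyama, T.~Oota and R.~Yoshioka, \emph{2d-4d connection between $q$-Virasoro/W block at root of unity limit and instanton partition function on ALE space}, Nucl. Phys. B \textbf{877} (2013), 506--537.

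\bibitem{Ker} S.~V.~Kerov, \emph{Anisotropic Young diagrams and Jack symmetric functions}, Funct. Anal. Appl. \textbf{34} (2000), 41--51.

\bibitem{LLN} L.~Lapointe, Y.~Le~Borgne and P.~Nadeau, \emph{A normalization formula for the Jack polynomials in superspace and an identity on partitions}, Electron. J. Combin. \textbf{16} (2009), R70.

\bibitem{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Clarendon Press, 1995.

\bibitem{MRC} A.~Meurman and A.~Rocha-Caridi, \emph{Highest weight representations of the Neveu--Schwarz and Ramond algebras}, Commun. Math. Phys. \textbf{107} (1986), 263--294.

\bibitem{MY} K.~Mimachi and Y.~Yamada, \emph{Singular vectors of the Virasoro algebra in terms of Jack symmetric polynomials}, Commun. Math. Phys. \textbf{174} (1995), 447--455.

\bibitem{NY} H.~Nakajima and K.~Yoshioka, \emph{Instanton counting on blowup. I}, Invent. Math. \textbf{162} (2005), 313--355.

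\bibitem{NS} M.~Nazarov and E.~Sklyanin, \emph{Integrable hierarchy of the quantum Benjamin--Ono equation}, SIGMA \textbf{9} (2013), 078.

\bibitem{Ohk} R.~Ohkawa, \emph{Functional equations of Nekrasov functions proposed by Ito, Maruyoshi, and Okuda}, Mosc. Math. J. \textbf{20} (2020), 531--573.

\bibitem{Y2} S.~Yanagida, \emph{Five-dimensional $SU(2)$ AGT conjecture and recursive formula of deformed Gaiotto state}, J. Math. Phys. \textbf{51} (2010), 123506.

\bibitem{Y1} S.~Yanagida, \emph{Whittaker vectors of the Virasoro algebra in terms of Jack symmetric polynomial}, J. Algebra \textbf{333} (2011), 273--294.

\bibitem{Y3} S.~Yanagida, \emph{Norms of logarithmic primaries of Virasoro algebra}, Lett. Math. Phys. \textbf{98} (2011), 133--156.

\bibitem{Zam} Al.~Zamolodchikov, \emph{Higher equations of motion in Liouville field theory}, Int. J. Mod. Phys. A \textbf{19} (2004), Suppl. 2, 510--523.

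\end{thebibliography}

\end{document}
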